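\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Exact Rates for Least Squares with Heavy-Tailed, Covariate-Dependent Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case rate of the least squares estimator (LSE) over bounded classes with entropy exponent $\alpha\in(0,2)$, when the errors have finitely many moments (at least two) and may depend on the covariates. We improve the bounds of Kuchibhotla and Patra by a power of $n$ under bracketing entropy and by a power of $\log n$ under $L_\infty$-entropy, and we prove matching lower bounds. This settles a problem left open in their paper. We also find the exact rates for convex classes, which can be polynomially faster when $\alpha<1$. For every bounded convex class, three conditional moments give the classical light-tailed rate defined by the bracketing entropy integral. The number three cannot be lowered.
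\end{abstract}

\section{Introduction}
Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(X,Y)\in\X\times\R$. Write $f_0(x):=\E(Y|X=x)$ and $\epsilon:=Y-f_0(X)$. The law of $\epsilon$ may vary with $X$. Given a class $\F$ containing $f_0$, an LSE is any measurable choice of
\[
\widehat f\in\argmin_{f\in\F}\sum_{i=1}^n(Y_i-f(X_i))^2 .
\]
We measure its error in the norm $\|\cdot\|$ of $L_2(P_X)$, where $P_X$ is the law of $X$.

If $\F$ is bounded with entropy exponent $\alpha\in(0,2)$ and the errors have light tails, the LSE converges at the rate $n^{-1/(2+\alpha)}$~\cite{BM,VW}. We ask exactly how much of this rate is lost under heavy tails. The answer depends on the entropy, the moments of $\epsilon$, and the local envelope of $\F$. It also depends on whether $\F$ is convex.

Han and Wellner~\cite{HW} obtained the sharp rate $n^{-1/(2+\alpha)}\vee n^{-1/2+1/(2p)}$ for errors that are independent of $X$ and lie in the Lorentz space $L_{p,1}$. In~\cite{HW2} they related the rate for VC-type classes to the local envelope. Mendelson's multiplier inequalities~\cite{M} permit dependence, but are designed for classes with sub-Gaussian-like increments. The closest work is that of Kuchibhotla and Patra~\cite{KP}. They proved upper bounds for dependent errors under bracketing and $L_\infty$-entropy conditions, and left the optimality of these bounds open. Ding, Li and Xue~\cite{DLX} extended the $L_\infty$ result to infinite variance and non-Donsker classes, with the same heavy-tail exponent.

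Estimators other than the LSE attain the local-entropy minimax rate over bounded star-shaped classes as soon as the conditional variance is bounded~\cite{LN}. For a fixed design, Baraud~\cite{Ba} recently showed that heteroscedasticity affects the isotonic LSE and the nonconvex unimodal LSE very differently.

\subsection*{Organization}
Section~\ref{sec:ass} gives the assumptions and a summary of the results. Sections~\ref{sec:L2}, \ref{sec:convex} and~\ref{sec:Linf} treat bracketing entropy, convex classes and $L_\infty$-entropy, and Section~\ref{sec:end} concludes. Appendices~\ref{app:env}--\ref{app:peel} state an interpolation inequality, the maximal inequalities and a peeling lemma. All proofs are in the supplement that follows the references.

\section{Assumptions and contributions}\label{sec:ass}
A \emph{model} is a class $\F$ together with a law of $(X,Y)$ for which $f_0\in\F$. All classes are uniformly bounded, and we rescale so that $\|f-f_0\|_\infty\le1$ for $f\in\F$. Throughout,
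\[
0<\alpha<2,\qquad 2\le p\le q<\infty,\qquad 0\le s\le1,\qquad A,\sigma,K\ge1,\qquad n\ge3 .
\]
Positive constants $c,C$ depend only on $\alpha,p,q,s,A,\sigma,K$ and may change between occurrences. We write $q':=q/(q-1)$ and $x_+:=x\vee0$.

\subsection{Moments of the error}
We use a conditional and an unconditional moment bound:
\begin{align}
\E(|\epsilon|^p\,|\,X)&\le\sigma^p\quad\text{almost surely},\tag{$\mathcal C_p$}\label{Cp}\\
\E|\epsilon|^q&\le K^q.\tag{$\mathcal E_q$}\label{Eq}
\end{align}
Condition $(\mathcal C_2)$ is the conditional variance assumption of~\cite{KP}.

\subsection{Entropy of the class}
Let $N$ and $N_{[\,]}$ denote covering and bracketing numbers, and put $H(\eta,\F):=\log N_{[\,]}(\eta,\F,\|\cdot\|)$. The two entropy conditions, each required for all $\eta>0$, are
\begin{align}
H(\eta,\F)&\le A\eta^{-\alpha},\tag{$L_2$}\label{L2}\\
\log N(\eta,\F,\|\cdot\|_\infty)&\le A\eta^{-\alpha}.\tag{$L_\infty$}\label{Li}
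\end{align}
The second implies the first, with constant $2^\alpha A$, for every probability measure on $\X$. For a general entropy function we set
\[
D(t):=\Big(\frac1t\int_0^t\sqrt{1+H(\eta,\F)}\,d\eta\Big)^2 .
\]
The function $D$ is nonincreasing and $D(t)\ge1+H(t,\F)$. Under~\eqref{L2} we have $D(t)\le C(1+t^{-\alpha})$. The classical rate for light-tailed errors is given by any $\delta_n$ with $D(\delta_n)\le n\delta_n^2$.

\subsection{The local envelope}
Let $\F_\delta:=\{f-f_0:f\in\F,\ \|f-f_0\|\le\delta\}$ and $F_\delta(x):=\sup_{g\in\F_\delta}|g(x)|$. The envelope growth conditions of~\cite{KP} require, for all $\delta>0$,
\begin{align}
\|(|\epsilon|+1)F_\delta(X)\|_q&\le K\delta^s,\tag{$\mathcal G_q$}\label{Gq}\\
\|F_\delta\|_\infty&\le K\delta^s.\tag{$\mathcal G_\infty$}\label{Gi}
\end{align}
With $s=0$, the first follows from~\eqref{Eq} up to the constant, and the second always holds. We assume that each $\F_\delta$ is pointwise measurable. By monotone convergence, it then suffices to bound expected suprema over finite subclasses.

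\subsection{Exact rates}
We call $\delta_n$ the \emph{exact rate} under a set of assumptions if both of the following hold.
\begin{enumerate}
\item For all $n$, every model satisfying the assumptions has $\E\|\widehat f-f_0\|\le C\delta_n$.
\item Suppose that $A,\sigma,K$ and $n$ exceed a number depending only on $\alpha,p,q,s$. Then there is a model satisfying the assumptions, with $X$ uniform on $[0,1]$, in which every LSE has $\p(\|\widehat f-f_0\|\ge c\delta_n)\ge c$.
\end{enumerate}
The model in the second item may depend on $n$. Proposition~\ref{prop:fixed} gives models that do not.

\subsection{Contributions}
We find the exact rate under both entropy conditions, for arbitrary and for convex classes, and for all parameter values above. Table~\ref{tab} records when it equals $n^{-1/(2+\alpha)}$.

\begin{table}[ht]
\centering\small
\caption{Conditions for the worst-case rate to be $n^{-1/(2+\alpha)}$. The first two rows assume \eqref{Cp} and~\eqref{Gq}. The last two assume $(\mathcal C_2)$, \eqref{Eq} and~\eqref{Gi}.}\label{tab}
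\medskip
\begin{tabular}{llll}
\toprule
Entropy&Class&Sufficient by~\cite{KP}&Necessary and sufficient\\
\midrule
\eqref{L2}&arbitrary&$qs\ge2$&$qs\ge2$ or $p>1+\frac2\alpha$\\[3pt]
\eqref{L2}&convex&$qs\ge2$&$qs\ge2$, $p>1+\frac2{\alpha\vee(2-\alpha)}$, or $p\ge3$\\[3pt]
\eqref{Li}&arbitrary, or convex with $\alpha\ge1$&$q\ge\frac{2+\alpha(1-s)}{s+\alpha(1-s)}$&$q\ge\frac{2+\alpha(1-s)}{s+\alpha(1-s)}$\\[3pt]
\eqref{Li}&convex with $\alpha<1$&$q\ge\frac{2+\alpha(1-s)}{s+\alpha(1-s)}$&$q\ge(3-s)\wedge(2+\alpha)$\\
\bottomrule
\end{tabular}
\end{table}

The upper bounds for arbitrary classes refine the truncation and peeling scheme of~\cite{KP}. We sort the errors by size, an idea that also underlies the multiplier inequality of~\cite{HW}. For convex classes we prove two new inequalities. Proposition~\ref{prop:env} shows that convexity and small entropy force the local envelope to shrink. Proposition~\ref{prop:thin} removes the effect of large errors by averaging a maximizer over random subsamples.

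\section{Exact rates under bracketing entropy}\label{sec:L2}
For real $\theta$ and $\lambda$, define
\begin{equation}\label{eq:rate}
\delta_n(\theta,\lambda):=
\begin{cases}
n^{-1/(2+\alpha)}\sqrt{\log n}&\text{if }\theta=0<\lambda,\\
n^{-1/(2+\alpha+\theta_+\lambda_+)}&\text{otherwise.}
\end{cases}
\end{equation}
We call the first case \emph{critical}. The next theorem is proved in Sections~\ref{S:L2} and~\ref{S:lower}.

\begin{thm}\label{thm:L2}
Under \eqref{L2}, \eqref{Cp} and~\eqref{Gq}, the exact rate is $\delta_n=\delta_n(\theta,\lambda)$, where
\[
\theta:=1-\frac{\alpha(p-1)}2,\qquad \lambda:=\frac{2-qs}{q-1}.
\]
Moreover, for all $u>0$,
\begin{equation}\label{eq:tail}
\p(\|\widehat f-f_0\|>u\delta_n)\le Cu^{-q(2-s)} .
\end{equation}
\end{thm}

\begin{remark}[Comparison with earlier bounds]
For $p=2$ these are the assumptions of~\cite[Theorem~3.1]{KP}, whose rate is $n^{-1/(2+\alpha+\lambda_+)}$. Theorem~\ref{thm:L2} multiplies the penalty $\lambda_+$ by $1-\alpha/2$, so the gain is polynomial whenever there is a penalty. The tail exponent $q(2-s)$ replaces their $q-\one\{s=1\}/10$.

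For $p=q\ne1+2/\alpha$ and $s=0$, the rate is $n^{-1/(2+\alpha)}\vee n^{-1/2+1/(2p)}$. Thus the rate of~\cite{HW} holds without independence, and with $L_p$ in place of $L_{p,1}$. At $p=1+2/\alpha$ it fails under~\eqref{Cp}, by exactly the factor $\sqrt{\log n}$.
\end{remark}

\begin{cor}\label{cor:open}
Under \eqref{L2}, $(\mathcal C_2)$ and~\eqref{Eq}, the exact rate is $n^{-(q-1)/(2q+\alpha(q-2))}$.
\end{cor}

This is the case $p=2$, $s=0$, because the models in our lower bound satisfy~\eqref{Eq}. Corollary~3.1 of~\cite{KP} gives $n^{-(q-1)/(2q+\alpha(q-1))}$ here. Its authors ask whether that bound is sharp or whether the true rate is $n^{-1/(2+\alpha)}$. For every finite $q$, the exact rate lies strictly between the two.

\begin{remark}[Meaning of the exponents]
In the least favorable model, the LSE incurs an error $\delta$ by fitting $k=n\delta^2/b$ errors of size $b$. Condition~\eqref{Cp} spreads these errors over a set of measure $\delta^2b^{p-1}$. Selecting them is compatible with~\eqref{L2} when $n\delta^{2+\alpha}\lesssim b^\theta$, and~\eqref{Gq} requires $b\lesssim\delta^{-\lambda}$. When $\theta=0$, all dyadic sizes $b$ can be used at once, which produces the logarithm.
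\end{remark}

\section{Exact rates for convex classes}\label{sec:convex}
Our first result for convex classes needs neither an envelope condition nor a particular form of the entropy. It is proved in Section~\ref{S:convex}.

\begin{thm}[Three moments suffice]\label{thm:three}
Let $\F$ be convex and let $(\mathcal C_3)$ hold. If $D(\delta_n)\le n\delta_n^2$, then
\[
\p(\|\widehat f-f_0\|>u\delta_n)\le Cu^{-4}\qquad\text{for all }u>0,
\]
where $C$ depends only on $\sigma$.
\end{thm}

The next theorem, proved in Sections~\ref{S:convex} and~\ref{S:lower}, covers any number of moments. Its case $\alpha=1$, $s=0$ shows that Theorem~\ref{thm:three} fails under~\eqref{Cp} for every $p<3$.

\begin{thm}\label{thm:convex}
For convex classes under \eqref{L2}, \eqref{Cp} and~\eqref{Gq}, the exact rate is as follows.
\begin{enumerate}
\item If $\alpha>1$, it is $\delta_n(\theta,\lambda)$.
\item If $\alpha=1$, it is $n^{-1/(3+\theta_+\lambda_+)}$, with no logarithm in the critical case.
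\item If $\alpha<1$, it is $\delta_n(\theta_c,\lambda_c)$, where
\[
\theta_c:=1-\frac{(2-\alpha)(p-1)}2,\qquad
\lambda_c:=\lambda\wedge\frac{2\alpha}{(2-\alpha)(p-1)} .
\]
\end{enumerate}
\end{thm}

Take $s=0$ and let $\alpha\downarrow0$. The number of conditional moments needed for the rate $n^{-1/(2+\alpha)}$ tends to infinity for arbitrary classes, and to two for convex classes. If only the conditional variance is bounded and $\alpha<1$, convexity improves the exact rate from $n^{-1/4}$ to $n^{-(2-\alpha)/4}$.

\begin{prop}[A single model]\label{prop:fixed}
Let $\delta_n$ be the rate in Theorem~\ref{thm:L2} or Theorem~\ref{thm:convex}. Suppose that $s>0$ and $n^{1/(2+\alpha)}\delta_n\to\infty$. Then there is one model, satisfying the assumptions of that theorem and~\eqref{Eq} for some $A,\sigma,K$, in which
\[
\limsup_{n\to\infty}\p(\|\widehat f-f_0\|\ge c\delta_n)>0 .
\]
\end{prop}

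Taking $s$ small shows that the exponent in Corollary~\ref{cor:open} is also optimal among models that do not depend on $n$.

\subsection{Example: convex regression and bounded variation}
Let $P_X$ have a bounded density on $[0,1]^d$, where $d\le3$, and let $\F$ consist of the convex functions with values in $[0,1]$. Then~\eqref{L2} holds with $\alpha=d/2$~\cite{GW}. Theorem~\ref{thm:convex} gives
\[
\E\|\widehat f-f_0\|\le Cn^{-2/(4+d)}
\]
under~\eqref{Cp}, for any $p>7/3$ if $d\in\{1,3\}$ and for $p=3$ if $d=2$. For $d=1$, the argument of~\cite[Section~3.1]{KP} uses three conditional moments and loses a logarithm. For independent errors and $d=1$, an $L_{2,1}$ moment is known to suffice up to logarithms~\cite{HW2}.

A bounded ball of functions of bounded variation on $[0,1]$ is convex and has $\alpha=1$, but its local envelope need not shrink. Theorem~\ref{thm:three} gives the rate $n^{-1/3}$ under $(\mathcal C_3)$. With $s=0$, the bound of~\cite{KP} does not reach this rate for any finite number of moments.

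\section{Exact rates under $L_\infty$-entropy}\label{sec:Linf}
The following theorem is proved in Sections~\ref{S:Linf} and~\ref{S:lower}.

\begin{thm}\label{thm:Linf}
Assume \eqref{Li}, $(\mathcal C_2)$, \eqref{Eq} and~\eqref{Gi}.
\begin{enumerate}
\item[(a)] The exact rate is $n^{-1/(2+\alpha)}\vee\rho_n$, where
\[
\rho_n:=\begin{cases}(n\log n)^{-1/((2-s)q'+\alpha s)}&\text{if }s>0,\\
n^{-1/(2q')}(\log n)^{-1/(2\alpha)}&\text{if }s=0.\end{cases}
\]
If $\alpha\ge1$, this is also the exact rate for convex classes.
\item[(b)] If $\alpha<1$, the exact rate for convex classes is $n^{-1/(2+\alpha(1\vee\omega))}$, where
\[
\omega:=\frac{2-s}{q-1}\wedge\frac2{q-\alpha}.
\]
\end{enumerate}
\end{thm}

The heavy-tail term in~\cite[Theorem~4.1]{KP} and~\cite{DLX} is $n^{-1/((2-s)q'+\alpha s)}$. Where this term dominates, part~(a) shows that its exponent is optimal and improves it by a power of $\log n$. Part~(b) improves the exponent for convex classes.

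\section{Concluding remarks}\label{sec:end}
The lower bounds are worst-case statements, and a particular class can do better, as the shape-restricted examples in~\cite{HW2,Ba} show. Unlike~\cite{KP}, we have not tracked the dependence of the bounds on $A$ and on the uniform bound of $\F$. We have not treated infinite conditional variance, the range $\alpha\ge2$, or misspecification.

\appendix
\bigskip
\begin{center}{\large\bf APPENDIX}\end{center}
In Appendices~\ref{app:env} and~\ref{app:max}, $P_X$ may be any probability measure, and $H$, $D$ and~\eqref{L2} refer to the class $\G$ in the statement.

\section{An interpolation inequality for convex classes}\label{app:env}
\begin{prop}\label{prop:env}
Let $\G$ be a convex, pointwise measurable class with $|g|\le1$ and $\|g\|\le\delta$ for all $g\in\G$. Let $F:=\sup_{g\in\G}|g|$. For every $\eta>0$,
\[
\|F\|\le4\delta\sqrt{1+2H(\eta,\G)}+2\eta\,(1+2H(\eta,\G)).
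\]
In particular, \eqref{L2} with $\alpha<1$ implies $\|F\|\le C\delta^{s_0}$, where $s_0:=(2-2\alpha)/(2-\alpha)$.
\end{prop}

\section{Maximal inequalities}\label{app:max}
Let $\nu$ be a finite measure on points $z=(\xi,x)\in\R\times\X$ that is invariant under $\xi\mapsto-\xi$. Let $\Pi$ be a Poisson process with intensity $\nu$, and put
\[
Z(g):=\sum_{(\xi,x)\in\Pi}\xi g(x).
\]
We say that $\nu$ has \emph{variance at most $V$} if $\int\xi^2g(x)^2\,d\nu\le V\|g\|^2$ for all measurable $g$. Let $\varphi_M(u):=(-M)\vee(u\wedge M)$. The first lemma is the classical bracketing inequality in this notation.

\begin{lemma}\label{lem:clip}
If $\nu$ has variance at most $V$ and $\|g\|\le t$ on $\G$, then, with a universal constant $C$,
\[
\Big\|\sup_{g\in\G}\Big|\sum_{(\xi,x)\in\Pi}\varphi_M(\xi g(x))\Big|\Big\|_2\le C\big\{t\sqrt{VD(t)}+MD(t)\big\}.
\]
\end{lemma}

For a convex class, one can reduce the effective size of the errors by a factor $\tau$, at the cost of dividing their intensity by $\tau$.

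\begin{prop}[Thinning inequality]\label{prop:thin}
Let $\G$ be the convex hull of finitely many functions with $|g|\le F\le1$, and let $\widehat g=\widehat g(\Pi)\in\G$ be measurable. Let $\tau(\xi,x)\in(0,1]$ be even in $\xi$. Suppose that $d\widetilde\nu:=d\nu/\tau$ is finite with variance at most $V$, and that $\tau(\xi,x)|\xi|F(x)\le B$ holds $\nu$-almost everywhere.
\begin{enumerate}
\item[(a)] If $\|g\|\le t$ on $\G$, then $\E Z(\widehat g)\le C\{t\sqrt{VD(t)}+BD(t)\}$, with $C$ universal.
\item[(b)] Suppose that $\tau\equiv1/m$ for an integer $m$, that \eqref{L2} holds, and that $\E\|\widehat g-\E\widehat g\|^2\le mt^2$ for some $t\in(0,1]$. Then $\E Z(\widehat g)\le C\{\sqrt{Vt^{2-\alpha}}+Bt^{-\alpha}\}$.
\end{enumerate}
\end{prop}

We apply this to maximizers of $Z$. If $0\in\G$, symmetry gives $\E\sup_\G|Z|\le2\E\sup_\G Z$. The proof uses the stabilizing effect of averaging over subsamples, which is familiar from bagging; see~\cite{SBW}. The variance reduction in part~(b) and in Proposition~\ref{prop:env} is that of Maurey's empirical method~\cite{Pi}.

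\section{Peeling}\label{app:peel}
Let $\nu_n$ be $n$ times the law of $(r\epsilon,X)$, where $r$ is an independent random sign. With $Z$ built from $\nu_n$, define
\[
\Psi(\delta):=\E\sup_{g\in\F_\delta}|Z(g)|,\quad
\Gamma(g):=\sum_{i=1}^n\{2\epsilon_ig(X_i)-g^2(X_i)\},\quad
\Delta(\delta):=\sup_{g\in\F_\delta}\big|\Gamma(g)+n\|g\|^2\big| .
\]
The function $\widehat f-f_0$ maximizes $\Gamma$ over $\F-f_0$. The next lemma collects standard facts.

\begin{lemma}\label{lem:peel}
Assume $(\mathcal C_2)$ and put $P_\delta:=\p(\delta/2<\|\widehat f-f_0\|\le\delta)$. Then
\begin{equation}\label{eq:peel1}
\E\Delta(\delta)\le8\Psi(\delta)+C\{\delta\sqrt{nD(\delta)}+D(\delta)\},\qquad P_\delta\le\frac{4\E\Delta(\delta)}{n\delta^2}.
\end{equation}
If $\E\Delta(\delta)\le n\delta^2/16$, then also
\begin{equation}\label{eq:peel2}
P_\delta\le e^{-cn\delta^2}+Cn(n\delta^2)^{-q}\,\|(|\epsilon|+1)F_\delta(X)\|_q^q .
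\end{equation}
\end{lemma}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}{\Large\bf Supplement: proofs}\end{center}

\section{Proof of Proposition~\ref{prop:env}}
We may assume that $\G$ is the convex hull of a finite set, that $R:=\|F\|>0$, and that $H:=H(\eta,\G)<\infty$. Choose $g_x\in\G$ measurably with $|g_x(x)|=F(x)$. Let $m:=\lfloor2H\rfloor+1$, and draw $x_1,\dots,x_m$ independently from $dQ:=R^{-2}F^2dP_X$. Write $Q_m$ for their empirical measure, and put
\[
g_*:=\E g_{x_1},\qquad \bar g:=\frac1m\sum_{i=1}^mg_{x_i}\in\G,\qquad G:=m(\bar g-g_*).
\]
Then $\E\|G\|^2\le m\delta^2$. The function $G-g_{x_1}=\sum_{i\ge2}(g_{x_i}-g_*)-g_*$ is independent of $x_1$, and its expected squared norm is also at most $m\delta^2$. By the definition of $Q$,
\begin{equation}\label{eq:env1}
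\E\big[(G-g_{x_1})^2(x_1)/F^2(x_1)\big]\le m\delta^2/R^2 .
\end{equation}

Cover $\G$ by $e^H$ brackets $[g^L,g^U]$ of width at most $\eta$. To each attach the function
\[
\phi:=1\wedge\frac{m(|g^L-g_*|\vee|g^U-g_*|)}{F}\qquad\text{on }\{F>0\}.
\]
Let $\widehat\phi$ belong to a bracket containing $\bar g$. Then
\[
1\wedge(|G|/F)\le\widehat\phi\le\{|G|+m(g^U-g^L)\}/F.
\]
By~\eqref{eq:env1}, the left inequality gives $\E Q_m\widehat\phi\ge1-\sqrt m\delta/R$. The right one gives $\E Q\widehat\phi\le(\sqrt m\delta+m\eta)/R$. Since the functions $\phi$ take values in $[0,1]$, Hoeffding's lemma gives $\E\max_\phi(Q_m-Q)\phi\le\sqrt{H/(2m)}\le1/2$. Hence $R\le4\sqrt m\delta+2m\eta$.

For the last assertion, take $\eta=\delta^{2/(2-\alpha)}$ if $\delta\le1$, and use $F\le1$ otherwise.\qed

\section{Proofs of the maximal inequalities}
\subsection{Proof of Lemma~\ref{lem:clip}}
We use~\cite[Lemma~3.4.2]{VW}. For centered functions bounded by $M$ with $L_2$-norm at most $a$, it bounds the expected supremum of the absolute sum over $N$ i.i.d.\ points by $C(\sqrt N\,I+MI^2/a^2)$, where $I:=\int_0^a\sqrt{1+\log N_{[\,]}(\eta)}\,d\eta$.

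Condition on the number $N$ of points of $\Pi$, and put $v^2:=V/\E N$. Under $\nu/\E N$, the functions $\varphi_M(\xi g(x))$ are centered and have norm at most $vt$. Since $\varphi_M$ is monotone and $1$-Lipschitz, an $\eta$-bracket for $g$ gives a $v\eta$-bracket for them. The conditional expected supremum is therefore at most $C\{vt\sqrt{ND(t)}+MD(t)\}$. By the Hoffmann-J{\o}rgensen inequality~\cite[Theorem~6.20]{LT}, the conditional $L_2$-norm is at most a constant times the sum of this quantity and $M$. Use $D\ge1$, square, and average over $N$.\qed

\subsection{Proof of Proposition~\ref{prop:thin}}
\noindent\textbf{Step 1: Averaging over subsamples.}
Let $\widetilde\Pi$ be a Poisson process with intensity $\widetilde\nu$. Realize $\Pi$ by keeping each point $z$ of $\widetilde\Pi$ independently with probability $\tau(z)$. For a finite configuration $\pi$, let $\bar g(\pi)$ be the expectation of $\widehat g$ at such a thinning of $\pi$. By convexity, $\bar g(\pi)\in\G$. An added point $z$ survives with probability $\tau(z)$, so
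\begin{equation}\label{eq:stable}
\bar g(\widetilde\Pi+z)-\bar g(\widetilde\Pi)=\tau(z)\,\E\big[\widehat g(\Pi+z)-\widehat g(\Pi)\,\big|\,\widetilde\Pi\big].
\end{equation}

Let $g_*:=0$ in case~(a) and $g_*:=\E\widehat g$ in case~(b), and put $R:=\|\bar g(\widetilde\Pi)-g_*\|$. In case~(a), $R\le t$. In case~(b), write $\widetilde\Pi$ as a sum of independent copies $\Pi_1,\dots,\Pi_m$ of $\Pi$. Then $\bar g(\widetilde\Pi)=\E[m^{-1}\sum_l\widehat g(\Pi_l)\,|\,\widetilde\Pi]$. Jensen's inequality and independence give $\E R^2\le m^{-1}\E\|\widehat g-g_*\|^2$. Thus $\E R^2\le t^2$ in both cases.

\medskip\noindent\textbf{Step 2: Clipping.}
For $z=(\xi,x)$, put
\[
u_0(z):=\xi\{\bar g(\widetilde\Pi)-g_*\}(x),\qquad u_1(z):=\xi\{\bar g(\widetilde\Pi+z)-g_*\}(x).
\]
The Mecke equation~\cite[Theorem~4.1]{LP} states that $\E\sum_{z\in\Pi}h(z,\Pi)=\int\E h(z,\Pi+z)\,d\nu$. Together with the symmetry of $\nu$ and~\eqref{eq:stable}, it gives
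\[
\E Z(\widehat g)=\int\xi\,\E\{\widehat g(\Pi+z)-\widehat g(\Pi)\}(x)\,d\nu=\int\E(u_1-u_0)\,d\widetilde\nu .
\]
Also by~\eqref{eq:stable}, $|u_1-u_0|\le2B$. For any $M\ge2B$, we claim that
\[
u_1-u_0\le\varphi_{2M}(u_1)-\varphi_{2M}(u_0)+u_0^2/M .
\]
If $|u_0|\le M$, neither number is clipped. Otherwise clipping changes the difference by at most $|u_1-u_0|\le M\le u_0^2/M$. This proves the claim.

The function $\varphi_{2M}(u_0)$ is odd in $\xi$, so its $\widetilde\nu$-integral vanishes. Moreover $\int u_0^2\,d\widetilde\nu\le VR^2$. The Mecke equation for $\widetilde\Pi$ now gives
\begin{equation}\label{eq:clipped}
\E Z(\widehat g)\le\E\sum_{(\xi,x)\in\widetilde\Pi}\varphi_{2M}\big(\xi\{\bar g(\widetilde\Pi)-g_*\}(x)\big)+\frac{Vt^2}M\le\E U(R)+\frac{Vt^2}M .
\end{equation}
Here $U(r)$ is the supremum of $|\sum_{\widetilde\Pi}\varphi_{2M}(\xi(g-g_*)(x))|$ over $g\in\G$ with $\|g-g_*\|\le r$.

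\medskip\noindent\textbf{Step 3: Choice of $M$.}
In case~(a), bound $\E U(R)\le\E U(t)$ by Lemma~\ref{lem:clip} and take $M=2B+t\sqrt{V/D(t)}$.

In case~(b), we have $R\le2$ and $\p(R>2^{l-1}t)\le4^{1-l}$. By Cauchy--Schwarz and Lemma~\ref{lem:clip},
\[
\E U(R)\le\sum_{l\ge0:\,2^lt\le4}2^{1-l}\|U(2^lt)\|_2
\le C\sum_{l\ge0}2^{-l}\big\{\sqrt V(2^lt)^{1-\alpha/2}+M(2^lt)^{-\alpha}\big\}.
\]
Since $\alpha>0$, this is at most $C\{\sqrt Vt^{1-\alpha/2}+Mt^{-\alpha}\}$. Take $M=2B+\sqrt Vt^{1+\alpha/2}$ in~\eqref{eq:clipped}.\qed

\section{Proof of Lemma~\ref{lem:peel}}
The expected supremum of a symmetrized sum increases with the number of terms, and a Poisson variable with mean $n$ is at least $n$ with probability at least $1/2$. So symmetrization gives
\begin{equation}\label{eq:pois}
\E\sup_{g\in\F_\delta}\Big|\sum_i\epsilon_ig(X_i)\Big|\le4\Psi(\delta).
\end{equation}
For the centered sum of the $g^2(X_i)$, use symmetrization, contraction and Lemma~\ref{lem:clip} with $|\xi|=M=1$. This proves the first inequality in~\eqref{eq:peel1}. Since $\Gamma(\widehat f-f_0)\ge0$, we have $P_\delta\le\p(\Delta(\delta)\ge n\delta^2/4)$. Markov's inequality gives the second.

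For $q>2$ and independent centered Banach space valued $\zeta_i$, the Fuk--Nagaev inequality~\cite[Theorem~3.1]{EL} states that
\[
\p\Big(\Big\|\sum_i\zeta_i\Big\|\ge2\E\Big\|\sum_i\zeta_i\Big\|+y\Big)\le e^{-y^2/(3v)}+C_qy^{-q}\sum_i\E\|\zeta_i\|^q ,
\]
where $v$ is the largest variance of a norm-one linear functional of the sum. Apply it in the supremum norm over finite subsets of $\F_\delta$, with $y=n\delta^2/8$. Here $v\le Cn\delta^2$ and $\E\|\zeta_i\|^q\le C\|(|\epsilon|+1)F_\delta\|_q^q$, which yields~\eqref{eq:peel2}. For $q=2$, use Chebyshev's inequality and the Efron--Stein bound $\operatorname{Var}\Delta(\delta)\le Cn\|(|\epsilon|+1)F_\delta\|_2^2$.\qed

\section{Proof of the upper bound in Theorem~\ref{thm:L2}}\label{S:L2}
Put $\kappa:=2+\alpha+\theta_+\lambda_+$. Let $\ell:=\log n$ in the critical case and $\ell:=1$ otherwise, so that $\delta_n=n^{-1/\kappa}\sqrt\ell$. Since $p\le q$,
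\begin{equation}\label{eq:exponents}
\lambda(p-1)\le2,\qquad(1-\theta)\lambda\le\alpha,\qquad\text{and hence}\qquad\kappa\ge2+\lambda .
\end{equation}
Fix $\delta\in[\delta_n,1]$ and set
\[
d:=\delta/\sqrt\ell,\qquad\Lambda:=\ell^{1+\alpha/2}\delta^{2-\kappa}=n\delta^2(\delta_n/\delta)^\kappa,\qquad b_j:=2^j\ell^{1/(p-1)} .
\]
Let $J\ge0$ be the least integer with $b_J\ge C_1\delta^{-\lambda}$, where $K^qC_1^{1-q}=1/256$. We split the points of $\Pi$ according to $W:=|\xi|F_\delta(x)$.

\medskip\noindent\textbf{Step 1: The largest and smallest errors.}
By~\eqref{Gq}, the points with $W>b_J$ contribute at most $nK^q\delta^{qs}b_J^{1-q}\le n\delta^2/256$ to $\Psi(\delta)$. For the points with $W\le b_0$, apply Lemma~\ref{lem:clip} with $t=\delta$ and $M=b_0\le\ell$. Since $\ell\delta^{-\alpha}\le\Lambda$, they contribute at most $C(\delta\sqrt{n\Lambda}+\Lambda)$.

\medskip\noindent\textbf{Step 2: The intermediate errors.}
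For $1\le j\le J$, let $\Pi_j$ consist of the points with $b_{j-1}<W\le b_j$, and let $Z_j$ be the corresponding sum. These points have $|\xi|>b_j/2$. By~\eqref{Cp}, their intensity has variance at most $V_j:=Cnb_j^{2-p}$.

Put $y_j:=b_j^\theta d^{-\alpha}$. Since $b_j\le2C_1\delta^{-\lambda}$ for $1\le j\le J$,
\begin{equation}\label{eq:sums}
\sum_{j=1}^Jy_j\le C\Lambda,\qquad d\sum_{j=1}^J\sqrt{y_j}\le C\delta\sqrt\Lambda .
\end{equation}
Indeed, the sums are geometric if $\theta\ne0$, and $J\le C$ if $\lambda\le0$. In the critical case, $J\le C\ell$ and $y_j=\Lambda/\ell$.

We apply Lemma~\ref{lem:clip} with $M=b_j$ at the enlarged radius $t_j:=d\,b_j^{(p-1)/2}$. The choice of $b_0$ gives $t_j\ge\delta$, and~\eqref{eq:exponents} gives $t_j\le C$. As $b_jt_j^{-\alpha}=y_j$ and $V_jt_j^2\le Cnb_jd^2$, we obtain
\[
\E\sup_{\F_\delta}|Z_j|\le C(d\sqrt{ny_j}+y_j).
\]
Together with~\eqref{eq:sums} and Step~1, this proves
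\begin{equation}\label{eq:Psi}
\Psi(\delta)\le n\delta^2/256+C(\delta\sqrt{n\Lambda}+\Lambda).
\end{equation}

\noindent\textbf{Step 3: Peeling.}
By~\eqref{eq:Psi} and~\eqref{eq:peel1}, there is a constant $u_0\ge1$ such that $\E\Delta(\delta)\le n\delta^2/16$ whenever $u_0\delta_n\le\delta\le1$. We have $q(2-s)=(q-1)(2+\lambda)$, and $n\delta_n^{2+\lambda}\ge1$ by~\eqref{eq:exponents}. Also $n\delta_n^2\ge1$. So~\eqref{eq:peel2} gives
\[
P_\delta\le e^{-cn\delta^2}+C(n\delta^{2+\lambda})^{1-q}\le C(\delta_n/\delta)^{q(2-s)} .
\]
Summing over $\delta=2^{-l}\in(u\delta_n,1]$ proves~\eqref{eq:tail} for $u\ge u_0$. Enlarging $C$ covers smaller $u$. Integration gives $\E\|\widehat f-f_0\|\le C\delta_n$.\qed

\section{Proofs of the upper bounds in Section~\ref{sec:convex}}\label{S:convex}
\subsection{Proof of Theorem~\ref{thm:three}}
Apply Proposition~\ref{prop:thin}(a) with $\nu=\nu_n$, $\tau=1/(1+|\xi|)$, $B=1$ and $V=n(\sigma^2+\sigma^3)$. This gives
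\[
\Psi(\delta)\le C\{\delta\sqrt{nD(\delta)}+D(\delta)\}.
\]
For $\delta\ge\delta_n$ we have $D(\delta)\le n\delta_n^2$. Hence $\E\Delta(\delta)\le n\delta^2/16$ once $\delta\ge u_0\delta_n$, where $u_0$ depends only on $\sigma$. Proposition~\ref{prop:env} with $\eta=\delta$ gives
\[
\|(|\epsilon|+1)F_\delta\|_3^3\le C\|F_\delta\|^2\le C\delta^2D(\delta)^2 .
\]
Now~\eqref{eq:peel2} with $q=3$ and the inequality $n\delta_n^2\ge1$ give $P_\delta\le C(\delta_n/\delta)^4$. Sum over dyadic $\delta$.\qed

\subsection{The upper bound in Theorem~\ref{thm:convex}}
For $\alpha\ge1$, use Theorem~\ref{thm:L2}, or Theorem~\ref{thm:three} if $\alpha=1$ and $p=3$.

Let $\alpha<1$. Proposition~\ref{prop:env} gives $\|(|\epsilon|+1)F_\delta\|_p^p\le C\|F_\delta\|^2\le C\delta^{2s_0}$. So~\eqref{Gq} also holds with $(q,s)$ replaced by $(p,2s_0/p)$. For that pair, the value of $\lambda$ is $2\alpha/((2-\alpha)(p-1))$. Choosing the better of the two pairs, we may assume $\lambda=\lambda_c$.

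Follow Section~\ref{S:L2} with $\theta=\theta_c$. Relations~\eqref{eq:exponents} and~\eqref{eq:sums} remain true, as do Steps~1 and~3. Only the bound on $\sum_{j=1}^JZ_j$ needs a new proof.

Let $\G\subset\F_\delta$ be the convex hull of a finite set containing $0$, and let $\widehat g$ maximize $\sum_jZ_j$ over $\G$. Put $g_j:=\E(\widehat g\,|\,\Pi_j)\in\G$ and $v_j^2:=\E\|g_j-\E\widehat g\|^2$. By linearity, $\E Z_j(\widehat g)=\E Z_j(g_j)$. The $\Pi_j$ are independent, so the $g_j-\E\widehat g$ are projections of $\widehat g-\E\widehat g$ onto orthogonal subspaces. Hence $\sum_jv_j^2\le\delta^2$.

Apply Proposition~\ref{prop:thin}(b) to $g_j$ with
\[
m=\lceil b_j^{p-1}\rceil,\qquad B=b_j/m,\qquad V=mV_j\le Cnb_j,\qquad t=(d\vee v_j)/\sqrt m .
\]
Then $Bt^{-\alpha}\le b_jm^{-(2-\alpha)/2}d^{-\alpha}\le y_j$ and $Vt^{2-\alpha}\le Cn(d\vee v_j)^2y_j$. By~\eqref{eq:sums} and Cauchy--Schwarz,
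\[
\sum_j\E Z_j(g_j)\le C\sum_j\{(d+v_j)\sqrt{ny_j}+y_j\}\le C(\delta\sqrt{n\Lambda}+\Lambda).
\]
This gives~\eqref{eq:Psi}, and Step~3 completes the proof.\qed

\section{Proof of the upper bounds in Theorem~\ref{thm:Linf}}\label{S:Linf}
\subsection{Arbitrary classes}
If $q'\le\alpha$, lower $q$ to $1+2/\alpha$, for which $\rho_n\le n^{-1/(2+\alpha)}$. We may therefore assume $\alpha<q'$. Let $\delta_n:=n^{-1/(2+\alpha)}\vee\rho_n$ and $\delta\in[\delta_n,1]$.

Put $a_j:=2^j\delta$. Let $\pi_j$ map $\F_\delta$ to a nearest point of a supremum-norm $a_j$-net in $\F_\delta$, of log-cardinality at most $Ca_j^{-\alpha}$. We stop at a level $J$ defined as follows.
\begin{itemize}
\item If $s>0$, let $J\ge0$ be least with $a_J\ge K\delta^s$, and take $\pi_J=0$.
\item If $s=0$, let $J\ge0$ be least with $a_J\ge C_1(\log n)^{-1/\alpha}$. Choose $C_1$ so that the last net has at most $n^\gamma$ points, where $\gamma:=\alpha/(4+2\alpha)$.
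\end{itemize}
In both cases $a_J\le C$, and a second moment bound gives $\E\max_g|Z(\pi_Jg)|\le\sigma\delta n^{(1+\gamma)/2}$.

Given the pairs $(|\xi|,x)$, the process $Z$ is sub-Gaussian for the norm $(\sum_\Pi\xi^2)^{1/2}\|\cdot\|_\infty$. Dudley's entropy bound thus gives $\E\sup_g|Z(g-\pi_0g)|\le C\sqrt{n\delta^{2-\alpha}}$.

For $1\le j\le J$, the links $h=\pm(\pi_{j-1}g-\pi_jg)$ have $\|h\|\le2\delta$ and $\|h\|_\infty\le2a_j$. There are at most $e^{H_j}$ of them, with $H_j=Ca_j^{-\alpha}$. Fix $t,L>0$. For the sum over the points with $2ta_j|\xi|\le L$, the log moment generating function at $t$ is $\int(\cosh(t\xi h)-1)\,d\nu_n\le Cnt^2\delta^2e^L$, the integral being over those points. Bounding the other points by~\eqref{Eq}, we get
\[
\E\max_hZ(h)\le H_j/t+Cnt\delta^2e^L+Cna_j^q(t/L)^{q-1}.
\]
Optimizing in $t$ gives $C\{e^{L/2}\delta\sqrt{nH_j}+a_jn^{1/q}(H_j/L)^{1/q'}\}$. Take $L=j\alpha/2$. The first terms then decrease geometrically in $j$. The sum of the second terms is at most a constant times the last, because $\alpha<q'$. By~\eqref{eq:peel1},
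\begin{equation}\label{eq:chain}
\frac{\E\Delta(\delta)}{n\delta}\le C\big\{(n\delta^\alpha)^{-1/2}+n^{(\gamma-1)/2}+\psi(\delta)\big\},\qquad
\psi(\delta):=\frac{a_J^{1-\alpha/q'}}{\delta\,\{n(1+J)\}^{1/q'}} .
\end{equation}

Again by~\eqref{eq:peel1}, $\E\|\widehat f-f_0\|$ is at most $\delta_n$ plus four times the sum of~\eqref{eq:chain} over $\delta=2^{-l}\in(\delta_n,1]$. The first two terms sum to at most $Cn^{-1/(2+\alpha)}$. If $s=1$, then $\psi(\delta)\le C(n\delta^\alpha)^{-1/q'}$, which the first term absorbs.

Let $s<1$. Multiplying $\delta$ by $t\ge1$ does not increase $J$, and decreases it by at most $1+\log_2t$. Hence $\psi(t\delta)\le Ct^{-\alpha/q'}\log(et)\psi(\delta)$, and the sum of the third terms is at most $C\psi(\rho_n)$. At $\delta=\rho_n$ we have $1+J\asymp\log n$. Substitution gives $\psi(\rho_n)\le C\rho_n$, both for $s>0$ and for $s=0$.\qed

\subsection{Convex classes with $\alpha<1$}
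At $q=2$ we have $\omega\ge1$. If $\omega<1$, lower $q$ until $\omega=1$. So we may assume $\omega\ge1$, which forces $q\le2+\alpha<3$. Put
\[
\delta:=n^{-1/(2+\alpha\omega)},\qquad M:=\delta^{-\omega},\qquad a:=\delta^2M^{q-1}\le1,\qquad b_*:=aM\in[1,M].
\]
Then $n\delta^2=M^\alpha$. We first show that $\Psi(\delta)\le Cn\delta^2$.

\medskip\noindent\textbf{Step 1: The set where the envelope is large.}
Let $\Omega:=\{F_\delta>Ka\}$. We claim that
\begin{equation}\label{eq:Omega}
P_X(\Omega)\le CM^{2-q},\qquad\|F_\delta\one_\Omega\|^2\le C\delta^2b_* .
\end{equation}
If $\omega=(2-s)/(q-1)$, then $a=\delta^s$ and $\Omega$ is empty. Otherwise $\delta^2=M^{\alpha-q}$, $a=M^{\alpha-1}$ and $b_*=M^\alpha$. Suppose $P_X(\Omega)>0$. Under $P_X(\cdot\,|\,\Omega)$, the class $\F_\delta$ has radius at most $r:=\delta/\sqrt{P_X(\Omega)}$. Proposition~\ref{prop:env} gives
\[
a\le\|F_\delta\one_\Omega\|/\sqrt{P_X(\Omega)}\le Cr^{s_0}.
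\]
Thus $r^{-2}\le CM^{2-\alpha}$, which is the first claim. It follows that $\|F_\delta\one_\Omega\|^2\le C\delta^2r^{2s_0-2}\le C\delta^2M^\alpha$, which is the second.

\medskip\noindent\textbf{Step 2: Splitting by $W=|\xi|F_\delta(x)$.}
By Lemma~\ref{lem:clip}, the points with $W\le1$ contribute at most $Cn\delta^2$. For the points with $W>b_*$, use~\eqref{Eq} off $\Omega$ and $(\mathcal C_2)$ on $\Omega$. They contribute at most
\[
Cn\big(a^qb_*^{1-q}+\|F_\delta\one_\Omega\|^2/b_*\big)\le Cn\delta^2.
\]

Now let $b=2^j\in[2,2b_*]$, and let $\chi$ be the indicator of $b/2<|\epsilon|F_\delta(X)\le b$. By~\eqref{Eq} and~\eqref{eq:Omega},
\[
\mu:=\E(\epsilon^2\chi)\le C(b/a)^{2-q}+\sigma^2P_X(\Omega)\le C(b/a)^{2-q}.
\]
We may assume $\mu>0$. Under the probability measure $Q:=\mu^{-1}\E[\epsilon^2\chi\one\{X\in\cdot\}]$, the class $\F_\delta$ has radius at most $1\wedge(\sigma\delta/\sqrt\mu)$. Apply Proposition~\ref{prop:thin}(b) to this group of points, with $Q$ in place of $P_X$ and
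\[
m=b,\qquad B=1,\qquad V=nb\mu,\qquad t=1\wedge(\sigma\delta/\sqrt{b\mu}).
\]
Then $Vt^2\le Cn\delta^2$. Since $M^2(b/b_*)^{3-q}\ge1$, the bound on $\mu$ gives $t^{-2}\le CM^2(b/b_*)^{3-q}$. So $t^{-\alpha}\le Cn\delta^2(b/b_*)^{\alpha(3-q)/2}$, and the group contributes at most $Cn\delta^2(b/b_*)^{\alpha(3-q)/4}$. Summing over $b$ gives $\Psi(\delta)\le Cn\delta^2$.

\medskip\noindent\textbf{Step 3: The risk.}
The function $g=\widehat f-f_0$ satisfies
\[
n\|g\|^2\le2\Big|\sum_i\epsilon_ig(X_i)\Big|+\Big|\sum_i\{g^2(X_i)-\|g\|^2\}\Big| .
\]
Suppose the first term on the right is the larger one and $\|g\|>\delta$. Since $\delta g/\|g\|\in\F_\delta$, we get $\|g\|\le4(n\delta)^{-1}\sup_{h\in\F_\delta}|\sum_i\epsilon_ih(X_i)|$. By~\eqref{eq:pois}, this bound has mean at most $C\delta$.

On the event that the second term is larger, apply the argument for~\eqref{eq:peel1} to the quadratic process alone. This event contributes at most $\delta+C\sum_{t=2^{-l}>\delta}(nt^\alpha)^{-1/2}\le C\delta$ to $\E\|g\|$.\qed

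\section{Proofs of the lower bounds}\label{S:lower}
In all models below, $X$ is uniform on $[0,1]$, $f_0=0$, and intervals are half-open. Each function has a height $a$ on a fixed interval $T$, and $a$ limits its size elsewhere. To fit the noise, the LSE must therefore make an error on $T$. This device is in the spirit of the counterexamples in~\cite{BM}. Short intervals that capture large errors are used in~\cite{HW,HW2}.

\subsection{The rate $n^{-1/(2+\alpha)}$}\label{S:base}
Let $\delta:=n^{-1/(2+\alpha)}$, $k:=\lceil n\delta^2\rceil\le n$ and $T:=[0,1/2)$. Split $[1/2,1)$ into equal intervals $I_1,\dots,I_k$. Let $\epsilon=\pm4$ be symmetric and independent of $X$, and let
\[
\F:=\Big\{\delta a\one_T+\delta\sum_{l=1}^ka_l\one_{I_l}:\ |a_l|\le a\le1\Big\}.
\]
This class is convex. Its $L_\infty$-entropy is at most $(k+1)\log\lceil\delta/\eta\rceil\le C\eta^{-\alpha}$, and $F_t\le1\wedge\sqrt2t$. So it satisfies all our assumptions, for all $p,q,s$.

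Put $\Xi:=\sum_l|\sum_i\epsilon_i\one_{I_l}(X_i)|$ and $v:=n/(2k)\ge1/2$. Each inner sum has variance $16v$ and fourth moment at most $5(16v)^2$. Hence $\E\Xi\ge4k\sqrt{v/5}\ge\sqrt{nk}$ and $\E\Xi^2\le8nk$. If $\widehat a$ is the height of an LSE, then
\[
2\delta\Xi-n\delta^2\le\Gamma(\widehat f)\le2\widehat a\delta\Xi .
\]
Since $n\delta^2\le\delta\sqrt{nk}$, Cauchy--Schwarz gives $\E\widehat a^2\ge1/32$. As $\widehat a\le1$ and $\|\widehat f\|\ge\widehat a\delta/\sqrt2$, we get $\p(\|\widehat f\|\ge c\delta)\ge c$. This proves every lower bound in which the claimed rate is $n^{-1/(2+\alpha)}$.

\subsection{A building block}
Fix integers $k,m\ge1$ and a real $b\ge1$, and put $d^2:=kb/n$. Let $S\subset[0,1]$ be an interval of length $z^2:=(m+1)d^2$. Split it into an interval $T$ of length $d^2$ and intervals $I_{lj}$ of length $b/n$, for $l\le k$ and $j\le m$. Call $\bigcup_jI_{lj}$ the $l$th cell. Define
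\[
\B:=\{0\}\cup\Big\{\one_T+\sum_{l=1}^k\one_{A_l}:\ A_l\in\{\emptyset,I_{l1},\dots,I_{lm}\}\Big\}.
\]
Every $f\in\conv\B$ has the form $a\one_T+\sum_{l,j}a_{lj}\one_{I_{lj}}$, with $a_{lj}\ge0$ and $\sum_ja_{lj}\le a\le1$ for each $l$. Thus
\begin{equation}\label{eq:shape}
0\le f\le a\one_S,\qquad ad\le\|f\|\le\sqrt2d .
\end{equation}
For $X\in S$, let $\epsilon$ take each of the values $\pm12b$ with conditional probability $1/(2mb)$, and let it be zero otherwise.

\begin{lemma}\label{lem:block}
Every maximizer $\widehat f$ of $\Gamma$ over $\B$ or over $\conv\B$ satisfies $\E\|\widehat f\|^2\ge cd^2$, with $c$ universal.
\end{lemma}
\begin{proof}
Call an observation in $S$ an outlier if its error is nonzero. Each observation is an outlier in a given cell with probability $1/n$. If cell $l$ has exactly one outlier and its error is positive, let $A_l$ be the interval containing it. This has probability $\frac12(1-1/n)^{n-1}\ge1/(2e)$. Otherwise let $A_l=\emptyset$.

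The number of observations in $A_l$ is at most the number of pairs $(i,i')$ such that $i$ is an outlier in cell $l$ and $X_{i'}$ lies in the same interval as $X_i$. Its mean is at most $1+b\le2b$. The errors on $T$ are centered, and $T$ contains $kb$ observations on average. Hence
\[
\E\Gamma(\widehat f)\ge\E\Gamma\Big(\one_T+\sum_l\one_{A_l}\Big)\ge12kb/e-3kb\ge kb .
\]
On the other hand, $\Gamma(\widehat f)\le24\widehat abN$, where $\widehat a$ is the height of $\widehat f$ and $N$ is the number of outliers in $S$. This number is binomial with mean at most $2k$, so $\E N^2\le6k^2$. Cauchy--Schwarz gives $\E\widehat a^2\ge c$, and~\eqref{eq:shape} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\gamma,\eta>0$. Put $\beta(\gamma):=\gamma$ if $\G=\B$, and $\beta(\gamma):=\gamma\vee(2-\gamma)$ if $\G=\conv\B$. Then
\begin{equation}\label{eq:Hblock}
H(\eta,\G)\le C_\gamma\,k\,m^{\beta(\gamma)/2}(d/\eta)^\gamma
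\end{equation}
and
\begin{equation}\label{eq:Nblock}
\log N(\eta,\G,\|\cdot\|_\infty)\le C_\gamma\,k\,\eta^{-\gamma}\times
\begin{cases}m^{1-\gamma}&\text{if }\G=\conv\B\text{ and }\gamma<1,\\ \log(m+1)&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
In~\eqref{eq:Nblock} we may assume $\eta<1$. For $\B$, use $|\B|=1+(m+1)^k$. For $\conv\B$, round all coefficients down to multiples of $1/L$, where $L:=\lceil1/\eta\rceil$. This leaves at most $\binom{L+m}m^{k+1}$ functions. Now $\log\binom{L+m}m\le L\log(m+1)$, which covers $\gamma\ge1$. For $\gamma<1$,
\[
\log\binom{L+m}m\le m\log(1+L/m)+L\log(1+m/L)\le C_\gamma m^{1-\gamma}L^\gamma .
\]

In~\eqref{eq:Hblock} we may assume $\eta<z$, since otherwise the bracket $[0,\one_S]$ suffices. Note that $z\asymp\sqrt md$. For $\B$, let $L:=\lceil2z^2/\eta^2\rceil$. If $m\le L$, use one bracket for each function. If $m>L$, split each cell into at most $L$ groups of at most $2m/L$ intervals. Choosing one group $G_l$ in each cell gives a bracket $[\one_T,\one_T+\sum_l\one_{G_l}]$ of width at most $\eta$. These brackets cover $\B\setminus\{0\}$. In either case $H(\eta,\B)\le Ck\log(L+1)\le C_\gamma k(z/\eta)^\gamma$.

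On $S$, each $f\in\conv\B$ is a difference of two nondecreasing functions with values in $[0,k+1]$. Nondecreasing functions with values in $[0,1]$ have $L_2$ bracketing entropy at most $C/\eta$ under any probability measure~\cite[Theorem~2.7.5]{VW}. So $H(\eta,\conv\B)\le Ckz/\eta$, which proves~\eqref{eq:Hblock} for $\gamma\ge1$. For $\gamma<1$, a supremum-norm cover of radius $\eta/(2z)$ gives brackets supported in $S$ of width $\eta$. Apply~\eqref{eq:Nblock}.
\end{proof}

\subsection{The lower bounds in Theorems~\ref{thm:L2} and~\ref{thm:convex}}\label{S:lowerL2}
Use $\B$ for Theorem~\ref{thm:L2} and $\conv\B$ for Theorem~\ref{thm:convex}. In the convex case with $\alpha<1$, write $(\theta,\lambda)$ for $(\theta_c,\lambda_c)$. In all cases $\theta=1-\beta(\alpha)(p-1)/2$, the relations~\eqref{eq:exponents} hold, and $\lambda(q-1)\le2-qs$. By Section~\ref{S:base}, we may assume $\theta\ge0$ and $\lambda>0$. We may also exclude the critical convex case with $\alpha=1$.

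Let $\delta:=n^{-1/\kappa}$ and $b_*:=\delta^{-\lambda}/6$. For $1\le b\le b_*$, consider the block with
\[
k:=\lfloor n\delta^2/b\rfloor,\qquad m:=\lceil b^{p-1}\rceil .
\]
By~\eqref{eq:exponents}, $k\ge1$. So $\delta^2/2\le d^2\le\delta^2$, and $S$ has length at most $3\delta^2b^{p-1}$. On $S$ we have $\E(|\epsilon|^p|X)\le12^p$. Since $p\le q$,
\begin{equation}\label{eq:params}
\E\big[(|\epsilon|+1)^q\one_S(X)\big]\le C\delta^2b^{q-1},\qquad
km^{\beta(\alpha)/2}d^\alpha\le Cn\delta^{2+\alpha}b^{-\theta}\le C(b_*/b)^\theta .
\end{equation}

If $\theta>0$, use the single block with $b=b_*$. If $\theta=0$, use one block for each $b=2^j\in[1,b_*]$, on disjoint intervals. Let $\F$ consist of the sums of one function from each block, and set $\epsilon=0$ outside the blocks. The blocks fit in $[0,1]$, because their total length is at most $6\delta^2b_*^{p-1}\le1$.

\medskip\noindent\textbf{Moments and envelope.}
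Condition~\eqref{Cp} was checked above. Since $\delta^2b_*^{q-1}\le\delta^{qs}$, relations~\eqref{eq:shape} and~\eqref{eq:params} give
\begin{equation}\label{eq:envelope}
\E|\epsilon|^q\le C\delta^{qs},\qquad
\|(|\epsilon|+1)F_t\|_q^q\le C\{1\wedge(t/\delta)\}^q\delta^{qs}\le Ct^{qs}.
\end{equation}
So~\eqref{Eq} and~\eqref{Gq} hold.

\medskip\noindent\textbf{Entropy.}
If $\theta>0$, then~\eqref{L2} follows from~\eqref{eq:Hblock} and~\eqref{eq:params}. Let $\theta=0$. Fix $\rho\in(0,\alpha\wedge1)$ such that $\beta$ is affine on $[\alpha-\rho,\alpha+\rho]$, with slope $\iota\in\{-1,1\}$. Put $\zeta_j:=\delta\,2^{\iota j(p-1)/2}$. By~\eqref{eq:Hblock} with $\gamma=\alpha\pm\rho$, the entropy of block $j$ satisfies
\[
H_j(\eta)\le C\eta^{-\alpha}(\zeta_j/\eta)^{\pm\rho}
\]
for both signs. Given $\eta$, let $u_j:=(\zeta_j/\eta)\wedge(\eta/\zeta_j)$ and $\eta_j:=\eta u_j^{\rho/4}$. Since $\alpha+\rho\le3$, we get $H_j(\eta_j)\le C\eta^{-\alpha}u_j^{\rho/4}$. The $\zeta_j$ form a geometric sequence, so $\sum_ju_j^{\rho/4}\le C$. Summing $\eta_j$-brackets over the blocks gives $H(C\eta,\F)\le C\eta^{-\alpha}$, which is~\eqref{L2}.

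\medskip\noindent\textbf{Error of the LSE.}
The criterion $\Gamma$ is additive over blocks, so an LSE maximizes it on each block. If there are $L$ blocks, Lemma~\ref{lem:block} gives $\E\|\widehat f\|^2\ge cL\delta^2$, while~\eqref{eq:shape} gives $\|\widehat f\|^2\le2L\delta^2$. Hence $\p(\|\widehat f\|\ge c\sqrt L\delta)\ge c$. Finally, $L=1$ if $\theta>0$, and $L\asymp\log n$ if $\theta=0$.\qed

\subsection{Proof of Proposition~\ref{prop:fixed}}
Here $0<s<1$, since $\lambda>0$. The class built in Section~\ref{S:lowerL2} for sample size $n$ is bounded and finite-dimensional. Its entropy is therefore $O(\log(1/\eta))$ as $\eta\to0$. Its support has length at most $Cn^{-qs/\kappa}$, which tends to zero.

Choose $n_1<n_2<\cdots$ inductively, and write $z_l^2$ for the support length at $n_l$. We require that $z_1\le1/2$, that $z_l$ and $n_l^{-1/\kappa}$ at least halve at each step, and that the direct sum of the first $l-1$ classes has entropy at most $\eta^{-\alpha}$ for all $\eta\le z_l$. Place these models on disjoint intervals, and let $\F$ consist of all sums of one function from each class. It is convex if the summands are.

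For $z_{l+1}<\eta\le z_l$, take $\eta$-brackets for the sum of the first $l-1$ classes, $\eta$-brackets for the $l$th class, and a single bracket for the rest. This gives $H(2\eta,\F)\le C\eta^{-\alpha}$. For $\eta>z_1$, one bracket of width $2\eta$ covers $\F$. So~\eqref{L2} holds.

Condition~\eqref{Cp} is inherited. Since $0<s<1$, summing the bounds $C\delta^{qs}$ and $C\{1\wedge(t/\delta)\}^q\delta^{qs}$ in~\eqref{eq:envelope} over $\delta=n_l^{-1/\kappa}$ gives~\eqref{Eq} and~\eqref{Gq}. At sample size $n_l$, the restriction of an LSE to the $l$th support is an LSE for the $l$th class. Hence $\p(\|\widehat f\|\ge c\delta_{n_l})\ge c$ for every $l$.\qed

\subsection{The lower bounds in Theorem~\ref{thm:Linf}}
Let $h\in(0,1]$, let $k\in\{1,\dots,n\}$, and put $M:=(n/k)^{1/q}$. Suppose $hM\ge2$. Take the block with $b:=M/(2h)\ge1$ and $m:=\lceil hM\rceil$. Its length is at most $kM^2/n\le1$, and $m\le n$. Multiply both the class and the errors by $h$, and set $\epsilon=0$ off $S$. The nonzero errors are now $\pm6M$, so
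\[
\E(\epsilon^2|X)\le72,\qquad\E|\epsilon|^q\le2\cdot6^q.
\]
By Lemma~\ref{lem:block} and~\eqref{eq:shape},
\[
\p(\|\widehat f\|\ge cr)\ge c,\qquad\text{where }r^2:=h^2d^2=hkM/(2n)=\tfrac12h(k/n)^{1/q'} .
\]
Also $F_t\le h\{1\wedge(t/r)\}$, so~\eqref{Gi} holds if $h\le Cr^s$. It remains to choose $h$ and $k$.

\medskip\noindent\textbf{Part (a).}
By Section~\ref{S:base}, we may assume $(2-s)q'+\alpha s>2+\alpha$. Use $\B$ if $\alpha<1$ and $\conv\B$ if $\alpha\ge1$. Take $h:=\rho_n^s$ if $s>0$, and $h:=(\log n)^{-1/\alpha}$ if $s=0$. Let $k:=\lceil h^{-\alpha}/\log n\rceil$.

Then $r\asymp\rho_n$ and $h\le Cr^s$. For large $n$ we have $k\le C\rho_n^{-\alpha}\le n$, and $hM=2nr^2/k\ge cn\rho_n^{2+\alpha}\to\infty$. Finally, $kh^\alpha\log(m+1)\le C$, so~\eqref{eq:Nblock} gives~\eqref{Li}.

\medskip\noindent\textbf{Part (b).}
We may assume $\omega>1$. Use $\conv\B$, and put
\[
\delta:=n^{-1/(2+\alpha\omega)},\qquad M_0:=\delta^{-\omega},\qquad k:=\lfloor nM_0^{-q}\rfloor,\qquad h:=\delta^2M_0^{q-1}.
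\]
The bound $\omega\le2/(q-\alpha)$ gives $k\ge1$, and the bound $\omega\le(2-s)/(q-1)$ gives $h\le\delta^s$. Hence $M\asymp M_0$, $r\asymp\delta$ and $hM\asymp\delta^{2-\omega q}\to\infty$. Finally,
\[
km^{1-\alpha}h^\alpha\asymp khM^{1-\alpha}\asymp n\delta^2M_0^{-\alpha}=1,
\]
so~\eqref{eq:Nblock} gives~\eqref{Li}.\qed

\end{document}
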